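\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal New Physics constraints from binned observables in $B\to K^*\mu^+\mu^-$ without a model for the charm loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimized $B\to K^*\mu^+\mu^-$ observables are protected against local form factors, but not against non-local hadronic effects. We find the necessary and sufficient condition for nine binned angular coefficients to be compatible with given $C_{10}$, $C_{10}'$ and local form factors when the non-local amplitudes are arbitrary complex functions. It is exact in the bin width and the muon mass. For $C_{10}'=0$ it confines $|C_{10}|$ to an interval that shrinks quadratically with the bin width. For given $C_7^{(\prime)}$ and $C_9^{(\prime)}$ we also obtain the smallest hadronic correction that reproduces the data.
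\end{abstract}

\section{Status of hadronic effects in $b\to s\,\ell^+\ell^-$ decays}

The angular distribution of $B\to K^*\mu^+\mu^-$ has been measured in fine bins of the dimuon mass squared $q^2$, and the tension with Standard Model (SM) predictions persists \cite{LHCb25,CMS}. It is commonly expressed through the clean observables $P_i^{(\prime)}$, in which the soft form factors cancel at leading order \cite{anatomy,binned}. Descotes-Genon, Matias and Virto \cite{source} used the first binned values of $P_{1,2,3}$ to constrain $C_7$ and $C_7'$. Constraints of this kind still need an estimate of the non-local matrix elements, above all the charm loop. Their size is disputed, and recent data on $S_7$ hint at a sizeable strong phase \cite{ACS}.

We consider the effective Hamiltonian with the operators ${\cal O}_{7,9,10}^{(\prime)}$ and any hadronic operators, at leading order in QED. Scalar, pseudoscalar and tensor semileptonic operators are excluded. The transversity amplitudes, with $\lambda=0,\parallel,\perp$, are
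\begin{equation}
A_\lambda^{L,R}=\frac{v_\lambda\mp a_\lambda}{\sqrt2},\qquad
a_{0,\parallel}=C_-{\cal F}_{0,\parallel},\qquad a_\perp=C_+{\cal F}_\perp,
\label{amp}
\end{equation}
where $C_\pm=C_{10}\pm C_{10}'$ and the real functions ${\cal F}_\lambda(q^2)$ are local form factors times the usual normalization. The photon couples to the vector lepton current, so every non-local term sits in $v_\lambda$, together with $C_{7,9}^{(\prime)}$.

Current fits parametrize these terms. They use polynomials \cite{Ciuchini,ACS}, a dispersively bounded series \cite{GRvDV}, a dispersion relation with a model for the spectrum \cite{LHCb24,BIT}, or a constant shift of $C_9$ for each bin and polarization \cite{BIMT}. The symmetry relations and geometrical bounds of Refs.~\cite{Egede,anatomy,MS,unbinned} need no such input, but they restrict the observables and not the Wilson coefficients.

The closest earlier work is by Das and Sinha \cite{DS} and, for complex amplitudes and massive leptons, by Mandal, Sinha and Das \cite{MSD}. The idea of eliminating $v_\lambda$ to relate the observables directly to $a_\lambda$ is theirs. Their relations are non-linear identities at fixed $q^2$. They need not hold for bin integrals, and the error depends on how the unknown $v_\lambda$ vary across the bin.

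Here we carry out the elimination for bin integrals, where the unknowns are three functions. Theorem~\ref{main} gives the exact allowed region. No stronger constraint can be drawn from the same coefficients without information on $v_\lambda$. Theorem~\ref{budget} gives the exact region when such information is supplied as a bound on the size of the hadronic correction. To our knowledge neither region has been obtained before. The results are analytic, and we do not perform a fit.

\section{Binned observables in $B\to K^*\mu^+\mu^-$ and their allowed region}

Let $\av{\cdot}$ denote the integral over a bin above the dimuon threshold, summed over the two CP-conjugate modes if the data are CP averaged. Square-integrable complex functions on the bin (pairs of them in the CP-averaged case) form a real Hilbert space with product $(f,g)=\re\av{fg^*}$. For two triples of functions, $(f,g)$ is the $3\times3$ matrix with entries $(f_i,g_j)$. We write $M\succeq0$ and $M\succ0$ for positive semidefinite and positive definite matrices.

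We collect nine binned angular coefficients, in the order $(0,\parallel,\perp)$, into a symmetric matrix $R$ and an antisymmetric matrix $\Omega_{ij}=\epsilon_{ijk}\omega_k$:
\begin{equation}
R=\left\langle\begin{pmatrix}
-J_{2c}&\sqrt2J_4&\sqrt2J_8\\
\sqrt2J_4&2J_{2s}-J_3&-J_9\\
\sqrt2J_8&-J_9&2J_{2s}+J_3
\end{pmatrix}\right\rangle,\qquad
\omega=\left\langle\begin{pmatrix}-J_{6s}/2\\ J_5/\sqrt2\\ J_7/\sqrt2\end{pmatrix}\right\rangle .
\label{data}
\end{equation}
For $m_\mu=0$ these determine the whole P-wave distribution. For $m_\mu\ne0$ there is further, mass-suppressed, information in $J_{1s}$ and $J_{1c}$, which we do not use.

For any triple let $\hat x=(x_0,x_\parallel,ix_\perp)^T$, and let $\beta^2=1-4m_\mu^2/q^2$. The standard expressions for the $J_i$ (Eq.~(3) of Ref.~\cite{anatomy} with $A_S=0$) become
\[
R=\re\av{\beta^2(\hat A^L\hat A^{L\dagger}+\hat A^R\hat A^{R\dagger})},\qquad
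\Omega=\im\av{\beta(\hat A^L\hat A^{L\dagger}-\hat A^R\hat A^{R\dagger})}.
\]
By Eq.~(\ref{amp}) the two parentheses equal $\hat v\hat v^\dagger+\hat a\hat a^\dagger$ and $-\hat v\hat a^\dagger-\hat a\hat v^\dagger$. Define
\[
u=i\beta\hat v,\qquad K=(\hat a,\hat a),\qquad K_\beta=(\beta\hat a,\beta\hat a),\qquad D=R-K_\beta .
\]
Then $v$ reproduces the data if and only if
\begin{equation}
(u,u)=D,\qquad (u,\hat a)-(\hat a,u)=\Omega .
\label{problem}
\end{equation}
The matrices $K$ and $K_\beta$ contain only $C_{10}^{(\prime)}$ and local form factors. For $e,f\in\mathbb R^3$ we abbreviate $M_{ef}=e^TMf$.

\begin{theorem}\label{main}
Fix the functions $a_\lambda$. For any values of the nine coefficients in Eq.~(\ref{data}), the following statements are equivalent.

\noindent(a) Some square-integrable complex functions $v_\lambda$ reproduce these values.

\noindent(b) For every $t\ge0$,
\begin{equation}
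G(t)\equiv R-K_\beta+it\,\Omega+t^2K\succeq0 .
\label{G}
\end{equation}
(c) $D\succeq0$ and, for all $e,f\in\mathbb R^3$,
\begin{equation}
|\Omega_{ef}|\le\sqrt{D_{ee}K_{ff}}+\sqrt{D_{ff}K_{ee}} .
\label{ef}
\end{equation}
\end{theorem}

For $m_\mu=0$, $G(1)=R+i\Omega$ is, up to phase conventions, the binned Gram matrix of the vectors $n_\lambda$ of Ref.~\cite{Egede}. The Wilson coefficients drop out of Eq.~(\ref{G}) at this value of $t$. The other values require that the distribution stay physical when $C_{10}$ and $C_{10}'$ are multiplied by $t$ at fixed $v_\lambda$.

The matrix statement behind the theorem is a real $3\times3$ case of the Fej\'er--Riesz factorization, closely related to Ando's theorem \cite{Ando}. We prove it directly from the following standard fact about the fidelity \cite{Uhlmann},
\[
{\rm Fid}(D,W)=\tr\,(D^{1/2}WD^{1/2})^{1/2}.
\]

\begin{lemma}
Let $E$ be a finite-dimensional real space of functions, let $D\succeq0$, and let $S=\{u\in E^3:(u,u)\preceq D\}$. Then $S$ is compact and convex, and consists exactly of the orthogonal projections onto $E$ of the triples with Gram matrix $D$. For $w\in E^3$,
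\begin{equation}
\max_{u\in S}\ \tr(u,w)={\rm Fid}\big(D,(w,w)\big).
\label{support}
\end{equation}
\end{lemma}

\begin{proof}
In an orthonormal basis of $E$, $u$ and $w$ are real matrices with three rows. The condition $uu^T\preceq D$ means $u=D^{1/2}Y$ with operator norm $\|Y\|\le1$, so $S$ is compact and convex. The maximum of $\tr(Yw^TD^{1/2})$ is the sum of the singular values of $w^TD^{1/2}$, which gives Eq.~(\ref{support}). Projection can only decrease a Gram matrix. Conversely, take an orthonormal triple $\varphi$ orthogonal to $E$. For $u\in S$, the triple $u+[D-(u,u)]^{1/2}\varphi$ has Gram matrix $D$ and projects onto $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). Expanding and using Eq.~(\ref{problem}), one finds
\begin{equation}
G(t)=\av{g_1g_1^\dagger+g_2g_2^\dagger},\qquad g_1=\re u-it\re\hat a,\quad g_2=\im u-it\im\hat a ,
\label{squares}
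\end{equation}
which is positive semidefinite.

(b)$\Rightarrow$(c). Setting $t=0$ gives $D\succeq0$. The imaginary part of $e^TG(t)f$ is $t\,\Omega_{ef}$, so the Cauchy--Schwarz inequality gives
\[
t^2\Omega_{ef}^2\le(D_{ee}+t^2K_{ee})(D_{ff}+t^2K_{ff}).
\]
Divide by $t^2$ and take the infimum over $t>0$. The result is the square of Eq.~(\ref{ef}).

(c)$\Rightarrow$(a). Let $E$ be the real span of the three $\hat a_i$. The linear map $u\mapsto(u,\hat a)-(\hat a,u)$ sends $S$ onto a compact convex set ${\cal C}$ of antisymmetric matrices. Suppose $\Omega\notin{\cal C}$. Then some non-zero linear functional is larger at $\Omega$ than its maximum on ${\cal C}$. In three dimensions every such functional has the form $\Omega_{ef}=(e\times f)\cdot\omega$.

Two positive semidefinite forms can be diagonalized simultaneously. We may therefore change the basis $e,f$ of their plane, keeping $e\times f$ fixed, so that $D_{ef}=K_{ef}=0$. On the image of $u$ the functional equals $\tr(u,w)$, where
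\[
w=(ef^T-fe^T)\,\hat a,\qquad (w,w)=K_{ff}\,ee^T+K_{ee}\,ff^T .
\]
The vectors $D^{1/2}e$ and $D^{1/2}f$ are orthogonal. Hence $D^{1/2}(w,w)D^{1/2}$ has eigenvalues $D_{ee}K_{ff}$, $D_{ff}K_{ee}$ and $0$. By Eq.~(\ref{support}), the maximum on ${\cal C}$ is the right-hand side of Eq.~(\ref{ef}). This contradicts (c), so $\Omega\in{\cal C}$.

Take $u\in S$ with image $\Omega$ and complete it to Gram matrix $D$ as in the Lemma. This leaves $(u,\hat a)$ unchanged and solves Eq.~(\ref{problem}).
\end{proof}

No irregular functions are needed to fill the region. Complex quadratic polynomials in $q^2$ form a real space of dimension six and $\dim E\le3$, so $\varphi$ can be chosen among them. Each $\beta v_\lambda$ is then a constant combination of form factors plus a quadratic polynomial.

The test reduces to the sign of one cubic polynomial. For real $M\succ0$, the eigenvalues of $iM^{-1}\Omega$ are $0$ and $\pm(\omega^TM\omega/\det M)^{1/2}$. When $D\succ0$, Eq.~(\ref{G}) is therefore equivalent to
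\begin{equation}
p(\tau)\equiv\det(D+\tau K)-\tau\,\omega^T(D+\tau K)\,\omega\ge0\qquad\text{for all }\tau=t^2\ge0 .
\label{cubic}
\end{equation}
For one mode at fixed $q^2$, Eq.~(\ref{squares}) has rank at most two and $p$ vanishes identically. Since then $\det K=0$, this gives three identities. One of them, $p(\beta^2)=0$, is the known relation among the $J_i$ \cite{Egede,anatomy}. The other two involve $a_\lambda$, like the relations of Refs.~\cite{DS,MSD}. Eq.~(\ref{cubic}) is exactly what survives of these identities after binning.

A simple consequence can be stated through a single clean observable. For $R\succ0$ define
\begin{equation}
P_*^2=\frac{\omega^TR\,\omega}{\det R}.
\end{equation}
As an eigenvalue of $iR^{-1}\Omega$, $P_*$ is unchanged when each polarization is multiplied by its own real constant. It is thus a function of the binned $P_i^{(\prime)}$ of Ref.~\cite{binned} alone. For instance, if $P_3=P_6'=P_8'=0$,
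\[
P_*^2=\frac{4P_2^2-4P_2P_4'P_5'+(1-P_1)P_5'^2}{(1+P_1)(1-P_1-P_4'^2)} ,
\]
and $P_*=1$ is the massless fixed-$q^2$ relation of Ref.~\cite{MS}. For $\omega\neq0$, choose $e,f$ so that $e$, $f$ and $\omega/(\omega^TR\omega)^{1/2}$ are orthonormal with respect to $R$. Then $|\Omega_{ef}|=|\det(e,f,\omega)|=P_*$ and $ee^T+ff^T=R^{-1}-\omega\omega^T/\omega^TR\omega$. Eq.~(\ref{ef}) implies $\Omega_{ef}^2\le(K_{ee}+K_{ff})(D_{ee}+D_{ff})$, that is,
\begin{equation}
P_*^2\le\Phi(K)\,[\,2-\Phi(K_\beta)\,],\qquad \Phi(K)=\tr(R^{-1}K)-\frac{\omega^TK\omega}{\omega^TR\,\omega}.
\label{sumrule}
\end{equation}
For $m_\mu=0$ this is the two-sided bound $|\Phi(K)-1|\le(1-P_*^2)^{1/2}$.

\section{Model-independent constraints}

We first keep the non-local terms arbitrary. They can then absorb any change of $C_{7,9}^{(\prime)}$, so only $C_{10}^{(\prime)}$ can be constrained. The entries $K_{0\perp}$ and $K_{\parallel\perp}$ are proportional to $\im(C_-C_+^*)$. They vanish for real coefficients and cancel in the CP average. In either case $G(t)$ is affine in $(|C_-|^2,|C_+|^2)$, and Eq.~(\ref{G}) defines a closed convex region in that plane. Every point of the region reproduces the bin for some non-local term, and no other point does. For disjoint bins the regions are intersected.

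For $C_{10}'=0$, write $K=cF$ and $K_\beta=cF_\beta$ with $c=|C_{10}|^2$. The allowed values of $c$ form an interval. If $m_\mu=0$ and $F\succ0$, let $\ell(t)$ be the smallest eigenvalue of $F^{-1}(R+it\Omega)$. Eq.~(\ref{G}) reads $\ell(t)+(t^2-1)c\ge0$. It is therefore equivalent to $\ell(1)\ge0$ together with
\begin{equation}
\sup_{t>1}\frac{\ell(t)}{1-t^2}\ \le\ |C_{10}|^2\ \le\ \inf_{0\le t<1}\frac{\ell(t)}{1-t^2}.
\label{interval}
\end{equation}
The interval is narrow for narrow bins, with or without the muon mass.

\begin{corollary}
Let the data of one mode be generated by $c=c_0$ and by amplitudes that are Lipschitz in $q^2$. Assume that the unintegrated $R$ is positive definite at the centre of the bin. As the bin width $\Delta$ tends to zero, every allowed $c$ satisfies $|c-c_0|={\cal O}(\Delta^2)$.
\end{corollary}

\begin{proof}
For fixed $t$, choose a unit vector $z\in\mathbb C^3$ with $z^\dagger g_1=z^\dagger g_2=0$ at the centre. Both products are ${\cal O}(\Delta)$ in the bin, so Eq.~(\ref{squares}) gives $z^\dagger G(t)z={\cal O}(\Delta^3)$ for $c=c_0$. At the centre $z^\dagger\re u=it\,z^\dagger\re\hat a$, and likewise for the imaginary parts. The unintegrated matrices there obey
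\[
0<z^\dagger Rz=(t^2+\beta^2)\,c_0\,z^\dagger Fz .
\]
Hence the binned quantities $z^\dagger Fz\ge z^\dagger F_\beta z$ are bounded below by a positive multiple of $\Delta$. Any allowed $c$ satisfies
\[
0\le{\cal O}(\Delta^3)+(c-c_0)\,z^\dagger(t^2F-F_\beta)z .
\]
Taking $t=0$ gives $c-c_0\le{\cal O}(\Delta^2)$, and taking $t=2$ gives $c_0-c\le{\cal O}(\Delta^2)$.
\end{proof}

Smoothness is assumed here only of the true amplitudes. The amplitudes competing with them remain arbitrary.

A solvable example shows how much the complete criterion gains over its simpler consequences. Take $m_\mu=0$, units with $\av1=c_0=1$, and
\[
a=(2,1,-1),\qquad v=(-2,s,-s),\qquad \av s=0,\quad\av{s^2}=\sigma^2>0,
\]
with $s(q^2)$ real. This mimics a bin around the zero of $A_{\rm FB}$: it has $P_1=P_2=0$ and $P_4'=-P_5'=[2(1+\sigma^2)]^{-1/2}$. One finds
\[
R=\begin{pmatrix}8&2&0\\2&1+\sigma^2&0\\0&0&1+\sigma^2\end{pmatrix},\qquad
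F=\begin{pmatrix}4&2&0\\2&1&0\\0&0&1\end{pmatrix},\qquad
\omega=\begin{pmatrix}0\\-2\\0\end{pmatrix},
\]
so that $P_*^2=1/(1+2\sigma^2)$ and $\Phi(K)=c\,(1+\sigma^2)/(1+2\sigma^2)$. Since $P_*\ne1$, the fixed-$q^2$ identities have no solution for these data. The cubic factorizes:
\[
p(\tau)=4\,[1+\sigma^2-c+\tau c]\,\big[1+2\sigma^2-(1+\sigma^2)c+\tau\big((1+\sigma^2)c-1\big)\big].
\]
The condition $D\succeq0$ means $c\le(1+2\sigma^2)/(1+\sigma^2)$. Below that value, $p\ge0$ for all $\tau\ge0$ precisely when $c\ge1/(1+\sigma^2)$. The exact range is thus
\begin{equation}
|c-1|\le\frac{\sigma^2}{1+\sigma^2}.
\end{equation}
For $s=(q^2-q_0^2)/q_0^2$ in a $2$ GeV$^2$ bin centred at $q_0^2=4$ GeV$^2$, one has $\sigma^2=1/48$. In this example, arbitrary complex non-local terms leave only a $1\%$ ambiguity in $|C_{10}|$. Table~\ref{tab} compares this with the weaker conditions. Its second row uses $\Omega$ for two polarizations at a time, which gives $1\le\sqrt{c(2-c)}+\sqrt{c(1+\sigma^2-c)}$.

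\begin{table}[t]
\centering
\begin{tabular}{lc}
\hline\hline
Condition & Allowed $c/c_0$\\
\hline
$D\succeq0$ & $[0,\ 1.02]$\\
$D\succeq0$ and Eq.~(\ref{ef}) for coordinate vectors $e,f$ & $[0.20,\ 1.02]$\\
Bound from $P_*$, Eq.~(\ref{sumrule}) & $[0.82,\ 1.22]$\\
Complete criterion, Eq.~(\ref{G}) & $[0.98,\ 1.02]$\\
\hline\hline
\end{tabular}
\caption{Allowed range of $c=|C_{10}|^2$ in the solvable example with $\sigma^2=1/48$. Observables and form factors are taken as exact.}
\label{tab}
\end{table}

Some input on the local form factors is unavoidable. Let $m_\mu=0$ and $\av{J_{7,8,9}}=0$, with $R\succ0$ and $R+i\Omega\succeq0$. Then $R=R_2\oplus R_{\perp\perp}$ is block diagonal, and $\Omega$ only connects the two blocks. For $0<x<1$ take $K=xR_2\oplus(1-x)R_{\perp\perp}$. This gives
\[
G(t)=(\alpha R_2\oplus\gamma R_{\perp\perp})+it\Omega,\qquad \alpha=1-x+t^2x,\quad\gamma=x+t^2(1-x).
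\]
Since $\alpha\gamma=t^2+x(1-x)(1-t^2)^2\ge t^2$, rescaling the blocks turns $G(t)$ into $R+i\theta\Omega$ with $0\le\theta\le1$, which is positive semidefinite. Every $x$ is therefore allowed. With the large-recoil relation ${\cal F}_\perp=-{\cal F}_\parallel$ \cite{Charles}, the ratio $|C_+/C_-|^2=K_{\perp\perp}/K_{\parallel\parallel}$ then takes all positive values. For such data, no constraint on this ratio can be independent of both the soft form factors and the non-local terms. This applies in particular to constraints from $P_1$.

We now turn to $C_{7,9}^{(\prime)}$, for which the hadronic terms must be limited. Let $\tilde v_\lambda$ be the amplitudes predicted at a given point in the space of Wilson coefficients, including any preferred estimate of the charm loop. Let $\tilde u$ be the corresponding triple. The smallest correction required by the data is
\[
\delta^2=\min\ \sum_\lambda\av{\beta^2|v_\lambda-\tilde v_\lambda|^2},
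\]
where $v$ runs over all functions that reproduce Eq.~(\ref{data}).

\begin{theorem}\label{budget}
If Eq.~(\ref{G}) holds, the minimum exists and equals
\begin{equation}
\delta^2=\tr D+\tr W(0)-2\inf_{n\in\mathbb R^3}\big[\,n\cdot\omega+{\rm Fid}\big(D,W(n)\big)\big],
\label{delta}
\end{equation}
where $W(n)$ is the Gram matrix of the triple $w_n=\tilde u+n\times\hat a$.
\end{theorem}

\begin{proof}
For a solution of Eq.~(\ref{problem}), the quantity to be minimized equals $\tr D+\tr W(0)-2\tr(u,\tilde u)$. The second condition in Eq.~(\ref{problem}) is $\omega(u)=\omega$, where $\omega_k(u)=\epsilon_{ijk}(u_i,\hat a_j)$. Let $E$ be the real span of the $\hat a_i$ and $\tilde u_i$. Both $\tr(u,\tilde u)$ and $\omega(u)$ depend only on the projection of $u$ onto $E$.

By the Lemma, we must maximize $\tr(u,\tilde u)$ over $\{u\in S:\omega(u)=\omega\}$. This set is compact, and it is non-empty by Theorem~\ref{main}. The maximum can be written as
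\[
\max_{u\in S}\,\inf_{n}\big[\tr(u,\tilde u)+n\cdot(\omega-\omega(u))\big]
=\max_{u\in S}\,\inf_{n}\big[\,n\cdot\omega+\tr(u,w_n)\big].
\]
The bracket is affine in $u$ and in $n$, both domains are convex, and $S$ is compact. Under these conditions the minimax theorem \cite{Sion} allows us to exchange $\max$ and $\inf$. Eq.~(\ref{support}) then gives the result.
\end{proof}

Suppose the uncalculated hadronic terms have norm at most $\varepsilon$ in the bin. The allowed region in the $C_7$--$C_7'$ plane, or in any other set of coefficients, is then exactly the set where Eq.~(\ref{G}) holds and $\delta\le\varepsilon$. No shape or phase is assumed for these terms, and the search over three complex functions has become a minimization over three real numbers. Any trial value of $n$ in Eq.~(\ref{delta}) already gives a valid lower bound on $\delta$. At the SM point, $\delta$ is the least hadronic effect that can explain the bin.

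The counterpart of the $P_2$ constraint of Ref.~\cite{source} has a closed form. Let $D_T$ and $K_T$ be the traces of $D$ and $K$ over the transverse polarizations. The pair $(u_\parallel,u_\perp)$ has squared norm $D_T$. Its component along $(\hat a_\perp,-\hat a_\parallel)$ is $\eta=-4P_2\av{J_{2s}}/\sqrt{K_T}$, where $P_2=\av{J_{6s}}/(8\av{J_{2s}})$. The triangle inequality for the orthogonal components gives
\begin{equation}
\delta^2\ge(\eta-\tilde\eta)^2+\Big(\sqrt{D_T-\eta^2}-\sqrt{\tilde D_T-\tilde\eta^2}\Big)^2,
\end{equation}
where tildes denote the values predicted by $\tilde v$.

We close with the application to data. Measured coefficients have errors, and the true values for narrow bins lie close to the boundary of the allowed region, so central values alone cannot be used. For fixed form factors and $C_{10}^{(\prime)}$, Eq.~(\ref{G}) defines a convex set of observables. Minimizing a Gaussian $\chi^2$ over this set is a convex problem, and by Theorem~\ref{main} it is the same as profiling over all non-local functions. The precision reached with the data of Ref.~\cite{LHCb25} will depend on the experimental and form factor errors, and we have not evaluated it. The outcome will be weaker than that of a fit with a hadronic model, but it will remain valid if the model is wrong.

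\end{document}
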